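# A short proof of the Lagrangian–Hamiltonian equivalence for almost regular field theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Gotay, Isenberg and Marsden's canonical analysis of classical fields says that, for an almost regular first-order Lagrangian, the Euler–Lagrange equations on spacetime are equivalent to Hamilton's equations on the primary constraint set. We prove it from one identity and one elementary lemma, without multisymplectic geometry or reduction. The proof does not need the Lagrangian to be invariant under the slicing. It also supplies a step that is missing from the original proof of the converse direction.

## 1. Previous results and what is new

The result in question is Theorem 6.7 of [GIM]. It assumes that the slicing of spacetime preserves the Lagrangian (A2) and that the Lagrangian is almost regular (A3). It asserts:

(i) The canonical decomposition of a solution of the Euler–Lagrange equations satisfies Hamilton's equations.

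(ii) Every solution of Hamilton's equations is the canonical decomposition of a solution of the Euler–Lagrange equations.

**The known proof.** The proof in [GIM] passes through the multiphase space $Z$. It uses:

- the Cartan-form version of the field equations and the equivariance of the covariant Legendre map (Theorem 3.1 and Proposition 4.6 of Part I);
- a presymplectic form on sections of $Z$, and its reduction (5.1–5.3);
- a comparison of two Legendre maps (6.1–6.4);
- a formula for the Hamiltonian in terms of the canonical form on $Z$ (6.5);
- a suspended two-form and its comparison with the Cartan form (6.6 and 6.8).

Other treatments also start from multisymplectic forms. These include Gotay [Go] for higher-order theories, Campos et al. [CLMV] for regular ones, and Capriotti [Ca] for more general variational problems. The framework of [GIM] remains in use; see Borsboom [Bo].

In finite dimensions the equivalence is classical. See Dirac [D], Batlle–Gomis–Pons–Román-Roy [BGPR], and the account in [GP, §4]. Those arguments use finitely many independent constraint functions and their multipliers. Gotay and Nester [GN] gave a presymplectic version and studied the question of whether its solutions satisfy the second-order condition.

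**A missing step.** The proof of (ii) in [GIM] asserts that *every* curve in the primary constraint bundle is a canonical decomposition. This fails already for $L=\frac12v^2$: the constant curve $(q,p)=(0,1)$ does not satisfy $p=\dot q$. One must deduce from Hamilton's equations that the momentum is the Legendre transform of the actual velocity. For degenerate Lagrangians this is the substance of (ii).

**What is new.** We give a complete proof that uses none of the results listed above, and no constraint functions or multipliers. It consists of an integration by parts, the product rule, and an open-and-closed argument. It shows that A2 is unnecessary and that the correspondence is a bijection for each fixed slicing.

Two ideas are borrowed. Formula (4) below is the classical differentiation of the energy, as in [D]. The fact that level sets of a finite-dimensional gradient map of constant rank are locally affine is also classical; see Hartman and Nirenberg [HN]. Our lemma is a global version for spaces of smooth fields, where the inverse function theorem is unavailable. I have not found this version in the literature.

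## 2. Setting and statement

All objects are smooth. As in [GIM], $Y\to X$ is a fibre bundle and $\mathcal L:J^1Y\to\Lambda^{n+1}X$ is a Lagrangian density. A *slicing* is an identification
$$X=\mathbb R\times\Sigma,\qquad Y=\mathbb R\times Y_\Sigma ,$$
where $\Sigma$ is a compact oriented $n$-manifold without boundary and $Y_\Sigma\to\Sigma$ is a bundle. Fix a slicing and an open interval $I\subset\mathbb R$.

Let $Q$ be the Fréchet manifold of sections of $Y_\Sigma$. A field $\phi$ over $I\times\Sigma$ is the same thing as a curve $q(t)=\phi(t,\cdot)$ in $Q$. Let $T^*Q$ be the smooth cotangent bundle, with its canonical two-form $\omega$.

In product coordinates write $\mathcal L=\ell(t,x,y^A,y^A_i,v^A)\,dt\wedge d^nx$, where $v$ stands for the time derivative. The instantaneous Lagrangian and its Legendre map $\mathbb FL_t:TQ\to T^*Q$ are
$$L_t(q,v)=\int_\Sigma \ell(t,x,q,\partial q,v)\,d^nx,\qquad 
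\mathbb FL_t(q,v)=(q,p),\quad p=\frac{\partial\ell}{\partial v^A}\,dy^A\otimes d^nx .$$
Thus $\langle p,h\rangle=D_vL_t(q,v)h$, where the pairing is integration over $\Sigma$.

**Almost regularity (A3).** For each $t\in I$, the image $P_t$ of $\mathbb FL_t$ is a closed submanifold of $T^*Q$, and $\mathbb FL_t:TQ\to P_t$ is a submersion with connected fibres.

"Submersion" has its usual meaning in infinite dimensions: in suitable charts the map is a projection [Gl]. Hence its tangent maps are onto, it has local sections, and its fibres are submanifolds whose tangent spaces are the kernels of its tangent maps.

The Hamiltonian $H_t:P_t\to\mathbb R$ is given by
$$H_t(q,p)=\langle p,v\rangle-L_t(q,v)\qquad\text{whenever }\ \mathbb FL_t(q,v)=(q,p). \tag{1}$$
We check below that it is well defined and smooth. A curve $c:I\to T^*Q$ solves *Hamilton's equations* if, for every $t$,
$$c(t)\in P_t\qquad\text{and}\qquad \omega(\dot c(t),W)=dH_t(W)\quad\text{for all }W\in T_{c(t)}P_t. \tag{2}$$
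The *canonical decomposition* of a field $\phi$ is the curve
$$c_\phi(t)=\mathbb FL_t(q(t),\dot q(t)).$$

> **Theorem.** Assume A3. Then $\phi\mapsto c_\phi$ is a bijection from the solutions of the Euler–Lagrange equations on $I\times\Sigma$ onto the solutions of Hamilton's equations on $I$. Its inverse is $(q,p)\mapsto q$.

This contains both parts of [GIM, Theorem 6.7], as well as its local-in-time version, because our definitions are theirs written in the given slicing:

- Their $c_\phi(t)$ is obtained from the form $(\partial\ell/\partial y^A_\mu)\,dy^A\wedge d^nx_\mu+(\cdots)\,d^{n+1}x$, where $x^0=t$, by inserting a vertical vector and pulling back to the slice. Every term containing $dt$ vanishes. Only $\mu=0$ survives, and it gives the $p$ above.
- Their A2 says that $\ell$ is independent of $t$. Then so are $P_t$ and $H_t$. Our $\dot c$ is their vertical vector $X_\lambda$, and (2) is their Hamilton equation (6D.7).

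## 3. Proof

Both systems of equations are local in $t$, so we may work in a chart of $Q$. Recall that a chart is obtained by identifying a neighbourhood of the graph of a section, fibre by fibre, with a vector bundle $E\to\Sigma$ [P]. In such a chart,
$$TQ=V\times V,\qquad T^*Q=V\times V',\qquad V=\Gamma(E),\qquad V'=\Gamma(E^*\otimes\Lambda^n\Sigma),$$
and
$$\omega\big((a',b'),(a,b)\big)=\langle b,a'\rangle-\langle b',a\rangle .$$
The pairing of $V'$ with $V$ is nondegenerate. From now on we omit the subscript $t$.

With $(q,p)=c_\phi$, the Euler–Lagrange equations read
$$\dot p_A=\frac{\partial\ell}{\partial y^A}-\partial_i\frac{\partial\ell}{\partial y^A_i}.$$
Pairing with a test section and integrating by parts over $\Sigma$ shows that they are equivalent to
$$\langle\dot p,a\rangle=D_qL(q,\dot q)\,a\qquad\text{for all }a\in V. \tag{3}$$

### Step 1. The identity

Let $\mathbb FL(q,v)=(q,p)$. Take a tangent vector $(a,h)$ at $(q,v)$, and let $(a,b)$ be its image under $T\mathbb FL$. The derivative of the right side of (1) along $(a,h)$ is
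$$\langle b,v\rangle+\langle p,h\rangle-D_qL\,a-D_vL\,h=\langle b,v\rangle-D_qL\,a .$$
This vanishes when $(a,b)=0$, so the right side of (1) is constant on the connected fibres of $\mathbb FL$. Hence $H$ is well defined, and local sections show that it is smooth. Since $T\mathbb FL$ maps onto $T_{(q,p)}P$,
$$dH(a,b)=\langle b,v\rangle-D_qL(q,v)\,a\qquad\text{for all }(a,b)\in T_{(q,p)}P. \tag{4}$$

Now let $c=(q,p)$ be a curve with $c(t)\in P_t$. At a given time, choose *any* $v$ with $\mathbb FL(q,v)=(q,p)$. For every $W=(a,b)\in T_cP$, formula (4) gives
$$\boxed{\ \omega(\dot c,W)-dH(W)=\langle b,\dot q-v\rangle+D_qL(q,v)\,a-\langle\dot p,a\rangle .\ } \tag{5}$$

### Step 2. The fibres of the Legendre map are affine

> **Lemma.** Let $\mathbb FL(q,v)=(q,p)$, and put
> $$K=\{k\in V:\ \langle b,k\rangle=0\text{ whenever }(0,b)\in T_{(q,p)}P\}.$$
> Then $\mathbb FL(q,v+k)=(q,p)$ for every $k\in K$.

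*Proof.* Let $M=\{w\in V:\mathbb FL(q,w)=(q,p)\}$, a connected submanifold of $V$. Since $q$ is fixed and $\mathcal L$ is of first order, membership in $M$ is a pointwise condition:
$$w\in M\iff f_x(w(x))=p(x)\ \text{ for all }x\in\Sigma, \tag{6}$$
where $f_x$ is the map $\partial\ell/\partial v$ on the fibre $E_x$. The Hessians $B_w(x)=Df_x(w(x))$ define a symmetric operator $B_w:V\to V'$.

Let $w\in M$. Since $T_{(q,w)}\mathbb FL$ is onto and preserves the first component, $(0,b)$ lies in $T_{(q,p)}P$ exactly when $b\in\operatorname{im}B_w$. By symmetry,
$$K=\ker B_w=T_wM\qquad\text{for every }w\in M .$$
The map $w\mapsto B_v(w-v)$ therefore has zero derivative on the connected manifold $M$. It vanishes at $v$, so $M\subset v+K$.

For the reverse inclusion, let $U\subset\Sigma$ be an open set on which $B_v(x)$ has constant rank. The union of all such sets is dense, because in any nonempty open set the rank attains its maximum on an open subset. Over $U$, the spaces $N_x=\ker B_v(x)$ form a vector bundle $N$. We claim that
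$$O=\{w(x)-v(x):\ x\in U,\ w\in M\}\subset N$$
is open in $N$.

Fix $x\in U$ and $w\in M$. Cutting off a local frame of $N$ gives $k_1,\dots,k_r\in K=T_wM$ whose values at $x$ form a basis of $N_x$. In a chart of $M$, choose a smooth family $w_u\in M$, for small $u\in\mathbb R^r$, with $w_0=w$ and $\partial w_u/\partial u_i|_{u=0}=k_i$. The map
$$(x',u)\longmapsto w_u(x')-v(x')\in N$$
takes values in $O$ and has invertible derivative at $(x,0)$. The finite-dimensional inverse function theorem proves the claim.

Now take $k\in K$ and a smooth $\chi:\Sigma\to[0,1]$ supported in $U$. The set
$$S=\{s\in[0,1]:\ v+s\chi k\in M\}$$
is closed and contains $0$. By (6), $s\in S$ if and only if $s\chi(x)k(x)\in O$ for all $x\in\operatorname{supp}\chi$. Since this support is compact and $O$ is open, $S$ is also open. Hence $1\in S$.

Choosing $\chi(x)=1$ gives $f_x(v(x)+k(x))=p(x)$ at any prescribed $x\in U$. By density and continuity this holds on all of $\Sigma$, so $v+k\in M$. $\square$

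### Step 3. Conclusion

If $c=c_\phi$, we may take $v=\dot q$ in (5), which becomes
$$\omega(\dot c,W)-dH(W)=D_qL(q,\dot q)\,a-\langle\dot p,a\rangle .$$
Every $a\in V$ is the first component of some $W\in T_cP$, namely $W=T\mathbb FL(a,0)$. Comparing with (3), we see that **$c_\phi$ solves Hamilton's equations if and only if $\phi$ solves the Euler–Lagrange equations.**

Next let $c=(q,p)$ be any solution of Hamilton's equations. At a given time choose $v$ with $\mathbb FL(q,v)=(q,p)$. Taking $a=0$ in (5) gives $\dot q-v\in K$. By the Lemma, $\mathbb FL(q,\dot q)=(q,p)$. Thus **$c=c_\phi$ for the field $\phi(t,x)=q(t)(x)$**, and this field is a solution by the previous paragraph.

Finally, $c_\phi$ determines $\phi$ through its first component. This proves the Theorem. $\blacksquare$

## 4. Remarks on the hypotheses

**The Hessian need not have constant rank in $x$.** Take $\Sigma=S^1$ and $\ell=\frac12v^2\sin x$. The map $v\mapsto v\sin x$ is an isomorphism of $C^\infty(S^1)$ onto the closed subspace of functions vanishing at $0$ and $\pi$. So A3 holds although the rank jumps. This is why the Lemma works over the sets $U$.

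**Restricted velocities.** Like the general theory in [GIM], we take $\mathcal L$ to be defined on all of $J^1Y$. If it is defined only on an open subset, the proof of (i) is unchanged, but (ii) needs a qualification. For the relativistic particle with future timelike velocities one has $H=0$. Constant curves then solve Hamilton's equations, although their velocity is not allowed.

If the allowed velocities over each spatial jet form a convex set, this is the only obstruction. With $k=\dot q-v$, the sections $v+s\chi k$ in the Lemma lie pointwise between $v$ and $\dot q$. The same proof therefore gives (ii) for exactly those solutions whose velocity is allowed.
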